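# A ferrofluid based dense associative memory: error-free recall and the capacity of alternating training

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Palm and Korenivski simulated a ferrofluid that learns two pattern pairs with 90–95% accuracy. We give a pad layout and drive sequence with which the same fluid learns arbitrarily many pairs. The analysis assumes that the moments, the drive and the particle motion have well separated time scales. In this limit it is rigorous at any dipolar coupling strength. With probability arbitrarily close to one, the device stores arbitrary values under exponentially many keys and recalls every bit, even when a fixed fraction of each key is corrupted. For $P$ random pairs at reduced field $\xi$, a bit error probability $\delta$ is reached with $O[(P+P^2/\xi^2)\ln(1/\delta)]$ particles per output. For alternating training of separate wells, this is optimal up to a constant when $P\ge\xi^2$, and up to logarithms otherwise.

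## I. Introduction

Palm and Korenivski [1] proposed an associative memory in which magnetic nano-particles arrange themselves in the fields of input and output pads and are then frozen in place. They stored two pattern pairs in Monte Carlo simulations. Alternating the patterns gave accuracies of about 80% and 100%, and training at two temperatures gave 90–95%. Perfect recall of both pairs was not reached. They judged that alternating training would not scale, and left the storage capacity open.

This article shows that alternating training does scale, and determines its cost. We make three changes to the design. The fluid is divided into wells, each wired to a few inputs. The pad polarities are cycled. The output signal is averaged over a sweep of the output pad.

The quantity that is read out is then exactly the quantity that training rewards, however strongly the particles interact. Each well becomes a many-body Hebbian synapse that sets its own weight by diffusion.

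## II. Background

### a. Association using many-body synapses

A Hopfield network of $n$ neurons stores at most of order $n$ random patterns [2]. Synapses that couple $k$ inputs to one output raise the error-free capacity to order $n^k/\ln n$ [3, 4], and exponential capacity is possible [5].

Hoover et al. [6] approximated such dense memories by a fixed set of random features. Random products as features for polynomial kernels appear in [7]. Sompolinsky [8] treated weights that are nonlinear functions of the Hebbian sum, and square-root capacity limits are familiar for bounded synapses [9]. Our abstract network combines these ideas. The contribution here is its exact realization by an interacting fluid, together with upper and lower bounds on the amount of fluid needed.

### b. Physical memories

Ferrofluids have been used experimentally for in-memory computing and as individual synapses [10, 11]. Guo et al. [12] trained simulated particle packings on single associations. Baulin [13] simulated a colloidal layer that retains its own metastable patterns but loses random targets. A quantum-optical spin glass likewise recalls its native minima [14].

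Magnetic textures have been predicted to learn pairwise Hebbian weights [15]. Optical and electronic dense memories [16, 17] provide many-body interactions, with the patterns loaded externally. We know of no earlier recall guarantee or capacity law for a ferrofluid memory.

### c. Ferrofluids

We use the hard-sphere dipolar monolayer of [1]. Energies are in units of $k_BT$ and fields in units of $k_BT/m$, where $m$ is the particle moment. For the particles of [1] at 300 K, the field unit is 19 Oe and the coupling strength is $\lambda\approx15$.

A well holds $N_0$ particles of diameter $d$. Their planar positions $R=(\mathbf r_1,\dots,\mathbf r_{N_0})$ range over a bounded, nonempty open set $\Omega$ of non-overlapping configurations. Pad $a$ produces the field $s_a\mathbf b_a(\mathbf r)$, with $|s_a|\le1$. For unit moments $\mathbf e_i$,

$$H=\lambda\sum_{i<l}\frac{d^3}{r_{il}^3}\left[\mathbf e_i\cdot\mathbf e_l-3(\mathbf e_i\cdot\hat{\mathbf r}_{il})(\mathbf e_l\cdot\hat{\mathbf r}_{il})\right]-\sum_{i,a}s_a\,\mathbf e_i\cdot\mathbf b_a(\mathbf r_i).\tag{1}$$

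The free energy at fixed positions is $F(R;s)=-\ln\int e^{-H}d\mathbf e$, with normalized measure on each sphere. One particle in a field of magnitude $u$ has $F=-f(u)$, where

$$f(u)=\ln\frac{\sinh u}{u}=\sum_{l\ge1}\ln\left(1+\frac{u^2}{\pi^2l^2}\right),\qquad 1-\frac1u\le f'(u)\le1.\tag{2}$$

We work in the following limit, of the type used for fast spins and slow couplings in [18]:

1. The moments equilibrate at each pad setting, and sensors report thermal averages.
2. The training cycle is fast compared with particle motion. The positions feel the mean force and equilibrate to a density proportional to $\exp[-\langle F\rangle_{\rm cycle}]$.
3. Freezing retains one sample from this density.

Wells are treated as magnetically isolated until Section IV.e.

## III. Device design and method of analysis

### a. The proposed design

The task is to associate keys $x^\mu\in\{\pm1\}^n$ with values $y^\mu\in\{\pm1\}^M$, for $\mu=1,\dots,P$. Each output line has $K$ identical cells. We consider one line and let $y^\mu$ denote its bit.

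A cell consists of a well, an output pad $a=0$, and input pads $a=1,\dots,k$, where $k\ge3$ is odd. The output pad is a linear element, such as a small winding. By reciprocity, the flux it receives from the particles is proportional to

$$h=\sum_i\langle\mathbf e_i\rangle\cdot\mathbf b_0(\mathbf r_i)=-\partial F/\partial s_0.\tag{3}$$

The input pads connect to input lines $S=(i_1,\dots,i_k)$, and the output pad connects with polarity $\tau=\pm1$. All these choices are independent and uniform, and are made without reference to the data. Define

$$\chi_S(x)=\prod_{a=1}^kx_{i_a},\qquad q(x,x')=\frac{x\cdot x'}{n}.$$

Independence of the indices gives

$$\mathbb E_S[\chi_S(x)\chi_S(x')]=q(x,x')^k.\tag{4}$$

### b. Training and recall procedures

We borrow phase cycling from magnetic resonance [19]. A clock shared by all cells runs through $\sigma\in\{\pm1\}^k$.

During training each pair is shown for an equal time, with

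$$s_a=\sigma_ax^\mu_{i_a},\qquad s_0=\tau\omega y^\mu\sigma_1\cdots\sigma_k.$$

Here $\omega=+1$ for a fraction $(1+\eta)/2$ of each setting and $\omega=-1$ otherwise. The parameter $\eta\in(0,1]$ sets the training contrast.

Let $\mathbb E_s$ be the uniform average over $\{\pm1\}^{k+1}$, and put

$$\bar F(R)=\mathbb E_sF(R;s),\qquad\Phi(R)=-\mathbb E_s[s_0s_1\cdots s_kF(R;s)].\tag{5}$$

While pair $\mu$ is shown, $s$ has density $1+\tau\eta y^\mu\chi_S(x^\mu)s_0\cdots s_k$ relative to the uniform one. The frozen positions therefore have density

$$\pi(R)\propto e^{-\bar F(R)+\tau\eta c_S\Phi(R)},\qquad c_S=\frac1P\sum_\nu y^\nu\chi_S(x^\nu).\tag{6}$$

To recall from a cue $x$, we set $s_a=\sigma_ax_{i_a}$ and sweep $s_0$ uniformly over $[-1,1]$. The sweep does not depend on the stored values. By Eq. 3, the mean signal over the sweep is $-\frac12(F|_{s_0=1}-F|_{s_0=-1})$.

We multiply this signal by the clock sign $\sigma_1\cdots\sigma_k=\chi_S(x)s_1\cdots s_k$ and average over $\sigma$. The cell then contributes to its line exactly

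$$X=\tau\chi_S(x)\Phi(R).\tag{7}$$

The recalled bit is the sign of the sum over the $K$ cells. Direct pickup from the pads is linear in $s$, so it cancels in this average.

The same function $\Phi$ appears in Eqs. 6 and 7, with no expansion in field, concentration or $\lambda$. Neither $c_S$ nor $\chi_S(x)$ is computed electronically.

### c. Dipole pads

Let $v$ be the variance of $\Phi$ under $\pi_0\propto e^{-\bar F}$. Let $A$ be a bound on $|\Phi|$, and put $\kappa=v/A^2$. A cell can learn only if $v>0$.

Suppose the pads are bounded sources lying off the particle plane, with nonzero dipole moments along a common in-plane axis $\hat{\mathbf z}$. Equation 1 then makes $\Phi$ real analytic on the connected set of all $N_0$-tuples of distinct points in the plane.

If $v=0$, then $\Phi$ is constant on $\Omega$, and hence on this whole set. Sending all particles but one far away and far apart shows that

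$$\phi(\mathbf r)=\mathbb E_s\Big[s_0\cdots s_k\,f\Big(\Big|\sum_as_a\mathbf b_a(\mathbf r)\Big|\Big)\Big]$$

is constant. It vanishes at infinity, so it is zero.

Along the axis, however, $\mathbf b_a=r^{-3}[\beta_a\hat{\mathbf z}+o(1)]$ with $\beta_a\ne0$. The average kills all Taylor terms of $f$ of degree below $k+1$. The coefficient $f_{k+1}$ is nonzero by Eq. 2, since $k+1$ is even. Thus

$$\phi=(k+1)!\,f_{k+1}\,\beta_0\cdots\beta_k\,r^{-3(k+1)}[1+o(1)]\ne0,$$

a contradiction. **With dipole pads, $v>0$ for every well shape, particle number and coupling strength.** This includes the fluid of [1].

### d. Gradient output pads

To follow the dependence on field strength we use a second cell. Let $z\in[-\frac12,\frac12]$ run along a rectangular well, and let $w$ be normal to the layer. Take the uniform and quadrupole fields

$$\mathbf b_1=\dots=\mathbf b_k=\xi\hat{\mathbf z},\qquad\mathbf b_0=\xi(z\hat{\mathbf z}-w\hat{\mathbf w}).\tag{8}$$

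Both are free of curl and divergence. In the layer the field has magnitude $\xi|U+s_0z|$, where $U=s_1+\dots+s_k$ is odd.

By Eq. 2, $f(\xi|U+s_0z|)$ differs from $f(\xi|U|)+\xi s_0z\,\mathrm{sgn}\,U$ by at most $\ln2$. The dipolar energy is at most $\lambda N_0^2$ in magnitude. Put $W=\lambda N_0^2+N_0$ and $Z=\sum_iz_i$. Then

$$|\bar F-\mathrm{const}|\le W,\qquad|\Phi-\xi\alpha_kZ|\le W,\tag{9}$$

where $\alpha_k=\mathbb E_s[s_1\cdots s_k\,\mathrm{sgn}\,U]$. Averaging over $s_k$ leaves only the terms with $s_1+\dots+s_{k-1}=0$, so

$$|\alpha_k|=2^{1-k}\binom{k-1}{(k-1)/2}\ge(2k)^{-1/2}.$$

Let $\zeta\in(0,N_0/2]$ be the standard deviation of $Z$ under the uniform density on $\Omega$. Suppose $\xi|\alpha_k|\ge2W/\zeta$. Under that density, $\Phi$ then has standard deviation at least $\xi|\alpha_k|\zeta/2$. Since $\pi_0$ is at least $e^{-2W}$ times the uniform density, we may take

$$A=\xi|\alpha_k|N_0,\qquad\kappa\ge e^{-2W}\zeta^2/(4N_0^2).\tag{10}$$

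This bound on $\kappa$ is crude, but it is independent of $\xi$ and $k$.

### e. Signal and noise

Let $\psi(t)=\ln\mathbb E_{\pi_0}e^{t\Phi}$ and $G(t)=\frac12[\psi'(t)-\psi'(-t)]$. By Eqs. 6 and 7, the mean contribution of a cell towards the correct bit $y^\mu$ is

$$g=y^\mu\,\mathbb E_S[\chi_S(x)G(\eta c_S)].\tag{11}$$

For given data the contributions are independent and lie in $[-A,A]$. Hoeffding's inequality [20] gives, with $g_+=\max(g,0)$,

$$\Pr(\text{wrong bit})\le\exp[-Kg_+^2/(2A^2)].\tag{12}$$

The function $G$ is odd and satisfies

$$0\le G'\le A^2,\qquad|G(t)-vt|\le\tfrac13A^4|t|^3,\qquad tG(t)\ge vt^2(1-2A|t|).\tag{13}$$

To see this, note that the derivatives of $\psi$ are cumulants under the tilted density. The first bound holds because $\psi''$ is a variance. The central moments obey $m_2\le A^2$ and $m_2^2\le m_4\le4A^2m_2$, so $|\psi''''|=|m_4-3m_2^2|\le2A^4$, which gives the second. The tilted density is at least $e^{-2A|t|}\pi_0$, so $\psi''(t)\ge ve^{-2A|t|}$, which gives the third.

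For independent uniform pairs, the signs $y^\nu\chi_S(x^\nu)$ are independent and fair at fixed $S$. Let $J$ be their sum. By symmetry among the pairs, the mean of $g$ for an exact cue is

$$\gamma=P^{-1}\,\mathbb E[J\,G(\eta J/P)].\tag{14}$$

## IV. Results

### a. A small system

The final simulations of [1] used 36 inputs, 25 outputs and about 2300 particles. We keep these numbers, so that $K=92$ with one particle per well. We use Eq. 8 with $k=3$, $\eta=1$ and $\xi=100$, about 1.9 kOe. The pairs are random and the cues exact. In this example only, $S$ is uniform over the 7140 triples of distinct inputs.

Up to corrections of order $e^{-100}$, Eq. 2 gives

$$\Phi=-50z+\tfrac34\,\mathrm{artanh}\,z-\tfrac14\,\mathrm{artanh}(z/3).$$

Thus $\Phi$ is odd, $-\Phi'\ge49$, and we may take $A=24.7$.

For $t>0$, $G(t)$ is the mean of $|\Phi|\tanh(t|\Phi|)$ with weight $e^{-\bar F}\cosh(t\Phi)$ on $[0,\frac12]$. Convexity of $f$ makes $e^{-\bar F}$ nondecreasing there, and $\cosh(t\Phi)/\cosh(49tz)$ is also nondecreasing. Replacing the weight by $\cosh(49tz)$ and $|\Phi|$ by $49z$ can therefore only lower the mean:

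$$G(t)\ge24.5\,f'(24.5t)\ge24.5-1/t.$$

Equation 14 now gives $\gamma\ge24.5\,\mathbb E|J|/P-1$.

Given the values, the terms of Eq. 11 for different triples are pairwise independent, each with mean $\gamma$. Hence $\mathrm{Var}(g/A)\le1/7140$. The second derivative of $e^{-46u_+^2}$ is at most $184e^{-3/2}<41.1$. Expanding Eq. 12 about $g=\gamma$ and averaging gives

$$\Pr(\text{wrong bit})\le e^{-46(\gamma/A)^2}+0.0029.$$

| Pairs $P$ | $\mathbb E\lvert J\rvert/P$ | $\gamma/A$ at least | Mean accuracy at least |
|---|---|---|---|
| 2 or 3 | 1/2 | 0.455 | 99.7% |
| 5 | 3/8 | 0.331 | 99% |
| 7 | 5/16 | 0.269 | 96% |
| 9 | 35/128 | 0.230 | 90% |

The comparison with [1] is at equal particle number. Our design uses many more pads, and we score the sign of the signal, whereas [1] also applies a threshold of about 10 Oe.

### b. A large system with arbitrary patterns

Now allow a cue that differs from $x^\mu$ in at most $\varepsilon n$ places, with $\varepsilon<\frac12$. Write

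$$q_0=1-2\varepsilon,\qquad\theta=\kappa q_0^k,\qquad g_0=\frac{\eta\theta A^2}{4P}.$$

Suppose distinct keys satisfy $|q(x^\mu,x^\nu)|\le\rho$, and that

$$2P(\rho+2\varepsilon)^k\le q_0^k.\tag{15}$$

The cue has overlap at least $q_0$ with its own key, and at most $\rho+2\varepsilon$ in magnitude with each other key. For any values, Eq. 4 then gives

$$y^\mu\mathbb E_S[\chi_S(x)c_S]\ge\frac{q_0^k}{2P},\qquad\mathbb E_S|c_S|^3\le\mathbb E_Sc_S^2\le\frac{1+P\rho^k}{P}\le\frac3{2P}.$$

The second bound in Eq. 13 yields

$$g\ge\frac{\eta\theta A^2-\eta^3A^4}{2P}.$$

Choosing $\eta^2=\min[1,\theta/(2A^2)]$ makes $g\ge g_0$, and Eq. 12 proves the following.

**Result 1.** *Take any cell with $v>0$, any keys satisfying Eq. 15, and any values. For each cue within distance $\varepsilon n$ of a key, each output bit is wrong with probability at most $\delta$, provided*

$$K\ge\frac{32P^2}{\theta^2}\max\left(\frac1{A^2},\frac2\theta\right)\ln\frac1\delta.\tag{16}$$

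The probability is over the wiring and the frozen positions. With $\delta=\delta'/(2^nM)$, one frozen device answers all such cues without error with probability at least $1-\delta'$. The corruption may then be adversarial.

Equation 15 holds with $k=O(\ln P)$ whenever $\varepsilon<(1-\rho)/4$. This is half the guaranteed relative distance between keys, beyond which a cue can be ambiguous.

Each key excludes at most a fraction $2e^{-\rho^2n/2}$ of the possible keys. Greedy selection therefore supplies at least $\frac12e^{\rho^2n/2}$ admissible keys, so the capacity is exponential in $n$. For the cell of Eq. 8, a field $\xi=O(\sqrt k)$ suffices, and Eq. 10 makes $K$ polynomial in $P$ and $n$.

### c. A large system with random patterns

For independent uniform pairs, strong fields reduce the cost from quadratic to linear in $P$. Let the cue be obtained from $x^\mu$ independently of the other pairs and of the device. We condition on the cue and on pair $\mu$, and choose $\eta=\min[1,\sqrt P/(7A)]$.

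Since $\mathbb EJ^2=P$ and $\mathbb E|J|^3\le\sqrt3P^{3/2}$, Eqs. 13 and 14 give

$$\gamma\ge\frac{\eta v}{P}\left(1-\frac{2\sqrt3A\eta}{\sqrt P}\right)\ge\frac{\eta v}{2P}.$$

By Eq. 4 and the oddness of $G$, we have $\mathbb Eg=q(x,x^\mu)^k\gamma\ge2g_0$.

To control the cross-talk, reveal the other pairs one at a time. At step $\nu$, the conditional mean of each term in Eq. 11 depends on the new pair only through the fair sign $y^\nu\chi_S(x^\nu)$. The martingale increment of $g$ therefore has the form

$$\Delta_\nu=y^\nu\,\mathbb E_S[u_S\chi_S(x^\nu)],\qquad|u_S|\le D=\eta A^2/P.$$

The coefficients $u_S$ are fixed by the earlier steps, and their bound follows from $G'\le A^2$.

The odd conditional moments of $\Delta_\nu$ vanish. In an even moment, each product of functions $\chi_S(x^\nu)$ has mean 0 or 1. Replacing every $u_S$ by $D$ can thus only increase it. If $Q$ is the average of $n$ fair signs, it follows that

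$$\mathbb E[e^{-t\Delta_\nu/D}\mid\text{past}]\le\mathbb E\cosh(tQ^k)\le1+\tfrac12t^2\big(\mathbb EQ^{4k}\big)^{1/2}\big(\mathbb Ee^{2tQ^2}\big)^{1/2}.$$

Here we used $\cosh u\le1+\frac12u^2e^{|u|}$, the bound $|Q|^k\le Q^2$, and the Cauchy–Schwarz inequality.

The even moments of $Q$ are at most those of a Gaussian of variance $1/n$. Hence $\mathbb EQ^{4k}\le(2k/n)^{2k}$, and $\mathbb Ee^{2tQ^2}\le\sqrt2$ for $0\le t\le n/8$. Since $g_0=D\theta/4$, Markov's inequality gives

$$\Pr(g<g_0)\le\exp\left[-t\theta/4+Pt^2(2k/n)^k\right].\tag{17}$$

Put $\ell=\ln(2/\delta)$ and $t=8\ell/\theta$. Under the first two conditions below, Eq. 17 is at most $\delta/2$. Under the third, Eq. 12 is at most $\delta/2$ whenever $g\ge g_0$.

**Result 2.** *For random pairs and any $\varepsilon<\frac12$, each bit is wrong with probability at most $\delta$, provided*

$$\ell\le\frac{\theta n}{64},\qquad P\le\frac{\theta^2}{64\ell}\left(\frac n{2k}\right)^k,\qquad K\ge\frac{32\ell}{\theta^2}\max\left(\frac{P^2}{A^2},\,49P\right).\tag{18}$$

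Taking $\delta=\delta'/(MP)$ makes all $MP$ bits correct with probability at least $1-\delta'$. For fixed $k$ and $M$ polynomial in $n$, the fluid thus reaches the order $n^k/\ln n$ of an ideal dense memory.

With Eq. 8 and $\xi$ of order $\sqrt P$, this takes only $O[\ln(MP/\delta')]$ particles per stored bit.

### d. Limits of alternating training

Consider any device with $K$ isolated wells of $N_0$ particles per output, and output field $|\mathbf b_0|\le B$. Pair $\mu$ is shown for a fixed share of the cycle. During that share, the values enter only through the dependence of $s_0$ on $y^\mu$. The input pads, wiring and waveforms are otherwise arbitrary, and the readout may even inspect every particle.

Let the values be independent fair bits, independent of the keys, cues and wiring. Some pair has a share of at most $1/P$. Condition on the keys, cues, wiring and all other value bits.

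Since $|\partial F/\partial s_0|\le N_0B$, reversing this bit changes the averaged free energy of a well from $V_0$ to $V_0+V$, with $|V|\le2N_0B/P$. The function $\Psi(t)=\ln\int e^{-V_0-tV}dR$ has $\Psi''\le4N_0^2B^2/P^2$. The two frozen densities therefore satisfy

$$\int\sqrt{\pi_+\pi_-}=e^{\Psi(1/2)-[\Psi(0)+\Psi(1)]/2}\ge e^{-N_0^2B^2/(2P^2)}.$$

These overlaps multiply over the wells. For the joint densities $\Pi_\pm$, the standard two-point argument [21] bounds the error of any decision rule below by

$$\frac12\int\min(\Pi_+,\Pi_-)\ge\frac14\left(\int\sqrt{\Pi_+\Pi_-}\right)^2\ge\frac14e^{-KN_0^2B^2/P^2}.\tag{19}$$

A second bound applies at strong fields. Suppose the total pad field has Lipschitz constant at most $\Gamma/d$. The dipolar energy is also Lipschitz on $\Omega$. We can therefore divide $\Omega$ into at most $[C(1+\Gamma)]^{2N_0}$ pieces, on each of which every $F(R;s)$ varies by at most 1. The constant $C$ depends only on the well and the fluid.

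Within a piece, the conditional frozen density is at most $e$ times the uniform one. The mutual information between one well and the values is then at most $1+2N_0\ln[C(1+\Gamma)]$. The wells are conditionally independent given the data, so $K$ wells carry at most $K$ times this amount. By Fano's inequality [21], recovering $P$ independent bits with error at most $\frac18$ each requires more than $0.3P$ nats.

**Result 3.** *If such a device recalls each bit with error probability at most $\delta\le\frac18$, then*

$$K\ge\frac{P^2}{N_0^2B^2}\ln\frac1{4\delta}\qquad\text{and}\qquad K\ge\frac{0.3P}{1+2N_0\ln[C(1+\Gamma)]}.\tag{20}$$

For a fixed cell and fixed $\varepsilon$, Results 1 and 2 thus have the optimal order $P^2\ln(1/\delta)$.

For Eq. 8 at fixed $k$, the quantities $A$, $B$ and $\Gamma$ are all proportional to $\xi$. Equations 18 and 20 then agree up to a constant when $P\ge\xi^2$, and up to a factor of order $\ln(1/\delta)\ln(2+\xi)$ otherwise.

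### e. Stray fields between wells

Results 1 and 2 do not require shielding. Place the cells on a square lattice of pitch $\Lambda$, large compared with a cell. Particle and pad fields decay at least as $r^{-3}$, which is summable in the plane. The total energy between cells is therefore at most $E=C'MK/\Lambda^3$ in magnitude, where $C'$ depends only on the cell.

Every total free energy changes by at most $E$. The probability of any event for the frozen positions thus grows by at most a factor $e^{2E}$. The lines are read one at a time. Each signal is a signed average of free energies, so it changes by at most $E$.

Now quadruple $K$. Hoeffding's inequality shows that the isolated signal exceeds $Kg_0/2$ in the correct direction, except with probability $\delta$. Choose $\Lambda$ so that $E\le\min(\frac13,Kg_0/2)$. Results 1 and 2 then hold with error $2\delta$ and all dipolar interactions included.

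## V. Conclusions and outlook

The ferrofluid of [1] is not limited to two associations or to imperfect recall. With phase cycling and a swept readout it trains itself into a dense associative memory, at any coupling strength. Up to logarithms, and given enough inputs, $K$ wells per output hold of order $\min(K,\xi\sqrt K)$ random pairs. No other layout or alternating schedule of the kind in Section IV.d improves this order at comparable fields and gradients.

These are equilibrium statements. We have not bounded the relaxation times, which may be long at strong coupling, and a cycle of up to $2^{k+1}P$ settings must be completed before the particles move appreciably. The constants proved for many-particle wells are far too weak for engineering estimates. The design also needs $k+1$ pads per well, and without shielding the pitch in our proof grows as $(MK)^{1/3}$.

It remains open whether one undivided film with one pad per bit can be as efficient, and whether sequential freezing can beat the square-root law at fixed field.
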